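\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\D}{\mathfrak D}
\newcommand{\Kb}{\overline K}
\newcommand{\Kur}{K^{\rm ur}}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Iterated extensions, tilts, and Sen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K/\mathbb Q_p$ be finite and let $f\in K[X]$ be post-critically finite,
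with monodromy group a $p$-group; for $p=2$ this includes every
post-critically finite quadratic polynomial. We prove Sen's theorem for the
field generated by all iterated preimages of a point: every upper ramification
group is open in the inertia group, although the Galois group is in general
not a $p$-adic Lie group. We also prove that an infinite algebraic extension
of $K$ is arithmetically profinite (APF) if and only if its completion is
perfectoid with tilt $\mathbb F((z^{1/p^\infty}))$ for a finite field
$\mathbb F$, as conjectured by Shahoseini and Kedlaya. For maps with good
inseparable reduction we determine which inverse branches are APF, and we
match their ramification filtration with the filtration by levels.
\end{abstract}

\section{Introduction and statement of the main theorems}

Let $K$ be a finite extension of $\mathbb Q_p$, with valuation ring $\OK$,
uniformizer $\pi$ and residue field $k$. We write $v$ for the valuation of an
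algebraic closure $\Kb$ with $v(\pi)=1$, and $G_L=\Gal(\Kb/L)$. For $u>0$ put
\[
        G_K^{[u]}:=G_K^{u-1},\qquad K^{[u]}:=\Kb^{\,G_K^{[u]}},
\]
where $G_K^{u}$ is the ramification filtration in the upper numbering. Thus
$K^{[1]}=\Kur$, and the fields $K^{[u]}$ exhaust $\Kb$. An algebraic extension
$L/K$ is \emph{deeply ramified} if it lies in no $K^{[u]}$. It is \emph{APF}
if every $L\cap K^{[u]}$ is finite over $K$. We call it \emph{inertially APF}
if every $L\cap K^{[u]}$ has finite ramification index over $K$. For a Galois
extension, the last condition says that all upper ramification groups are open
in the inertia group. By Sen's theorem \cite{Sen}, it holds whenever
$\Gal(L/K)$ is a $p$-adic Lie group.

Let $f\in K[X]$ have degree at least two. For $t\in\Kb$, the \emph{preimage
field} of $t$ is
\[
        L_t:=\bigcup_{n\geq0}K\bigl(f^{-n}(t)\bigr).
\]
The \emph{monodromy group} of $f$ is the Galois group of $f(X)-x$ over
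$\Kb(x)$. The Galois group $\Gamma$ of all the $f^{\circ n}(X)-x$ over $\Kb(x)$
is the geometric iterated monodromy group. We say that $f$ is
\emph{post-critically finite} (PCF) if its critical points have finite forward
orbits, and \emph{special} if some iterate is conjugate over $\Kb$ to a power
map or a Chebyshev polynomial.

Our first result is Sen's theorem for the whole preimage field.

\begin{theorem}\label{thm:main}
Let $f\in K[X]$ be PCF, with monodromy group a $p$-group, and let $b\in K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every upper ramification group of $\Gal(L_b/K)$ is open in the inertia
group.
\item Suppose that $f$ is not special. Then, for all but finitely many
iterated preimages $t$ of $b$, the extension $L_t/K$ is APF and the inertia
subgroup of $\Gal(L_t/K(t))$ contains $\Gamma$.
\end{enumerate}
\end{theorem}

The monodromy condition holds for $X^{p^a}+\gamma$ and for compositions of such
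polynomials. For instance, $X^2+i$ yields APF extensions of $2$-adic fields
whose Galois group is the closure of the Grigorchuk group.

The second result identifies the APF property among perfectoid fields. We write
$\mathbb F((z^{1/p^\infty}))$ for the completed perfect closure of
$\mathbb F((z))$.

\begin{theorem}\label{thm:tilt}
For an infinite algebraic extension $L/K$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L/K$ is APF.
\item $\widehat L$ is perfectoid, and its tilt is topologically isomorphic to
$\mathbb F((z^{1/p^\infty}))$ for some finite field $\mathbb F$.
\item $L$ is a valued subfield of a perfectoid field with such a tilt.
\end{enumerate}
\end{theorem}

The third result concerns a single branch. Let $f\in K(X)$ have degree at least
two and good reduction, with $\bar f'=0$. Write
\[
        \bar f(X)=g(X^q),\qquad g'\neq0,
\]
where $q>1$ is a power of $p$, and let $c\geq1$ be the Gauss valuation of $f'$.
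An \emph{inverse branch} is a sequence with $t_0\in\PP(K)$ and
$f(t_{n+1})=t_n$. Put $K_n=K(t_n)$ and $K_\infty=\bigcup_nK_n$.

\begin{theorem}\label{thm:branch}
Suppose that $K_\infty/K$ is not unramified. Then it is inertially APF if and
only if $g$ is unramified at $\bar t_n^{\,q}$ for all large $n$. In that case
there is a constant $C$ such that, for all large $n$,
\begin{equation}\label{eq:sen}
        K_\infty\Kur\cap K^{[cn-C]}\ \subset\ K_n\Kur\ \subset\ K^{[cn+C]}.
\end{equation}
The extension is APF if and only if, in addition, the sequence $(\bar t_n)$ is
periodic, and it is then strictly APF.
\end{theorem}

Combining the three theorems describes the perfectoid fields that arise.

\begin{corollary}\label{cor:tilts}
The completions of the APF fields $L_t$ in Theorem~\ref{thm:main}\textup{(ii)}
have tilt $\mathbb F((z^{1/p^\infty}))$ with $\mathbb F$ finite. In
Theorem~\ref{thm:branch}, the completion of $K_\infty$ is perfectoid with such
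a tilt if and only if the $\bar t_n$ form a cycle along which $\bar f$ has
multiplicity exactly $q$.
\end{corollary}

\begin{proof}
These extensions are infinite, so Theorem~\ref{thm:tilt} applies.
\end{proof}

For Theorem~\ref{thm:tilt} we move a uniformizer of the tilt in a disc, and
read off the Herbrand functions of all finite subextensions from one series.
For Theorem~\ref{thm:branch} we compare the conjugates of $t_n$ with those of a
uniformizer of $K_n$. The proof of Theorem~\ref{thm:main} has three steps.
First, every cyclic cover of degree $p$ in the generic preimage tower is
residually inseparable at the Gauss point. Second, such covers cannot split
over $K^{[u]}(t_n)$ far along a branch, so $G_K^{[u]}$ has open image on every
sufficiently high subtree. Third, a commutator argument and class field theory
pass from finitely many subtrees to the whole tree.

\subsection*{Relation with previous work}

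Barcau and Pa\c sol \cite{BP} proved that an integral inverse branch of a monic
polynomial with $\bar f'=0$ is unramified or deeply ramified, and showed by an
example that it need not be APF. Theorem~\ref{thm:branch} settles the APF
question for all their towers. We borrow their translation by unramified lifts
and their valuation estimate. Cais, Davis and Lubin \cite{CDL} proved the
strict APF property for Frobenius-type towers starting from a uniformizer.
Sing \cite{Sing} proposed the dynamical analogue of Sen's theorem for branches.
Sing proved it, in a form more precise than \eqref{eq:sen}, for Frobenius-type
polynomials which have degree $p$ or are post-critically bounded, assuming that
the integer $a$ of Section~\ref{sec:branch} is prime to $p$. The stabilization
argument defining $a$ is taken from \cite[Sec.~2]{Sing}.

Hamblen and Jones \cite{HJ} conjectured that the preimage field of a PCF map of
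degree divisible by $p$ contains an APF branch. They also posed the open
problem of whether the full preimage field can be APF. Outside the Lie case,
Theorem~\ref{thm:main} appears to be the first result on that problem. We
return to their conjecture in Section~\ref{sec:examples}. The use of Frattini
quotients to specialize iterated monodromy groups follows Benedetto, Ghioca,
Juul and Tucker \cite{BGJT}.

The implication (b)$\Rightarrow$(a) of Theorem~\ref{thm:tilt} is
Conjecture~3.3 of Shahoseini and Kedlaya \cite{SK}, which goes back to a
question of Weinstein. Our proof is inspired by the description of ramification
through tubular neighbourhoods, due to Abbes and Saito \cite{AS}; see also
\cite{Hattori}. The implication (a)$\Rightarrow$(b) belongs to the theory of
Fontaine and Wintenberger \cite{Win}. It is usually stated for strictly APF
extensions. We include a proof, based on Wintenberger's congruences, because
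the fields $L_t$ need not be strictly APF.

\section{Basic lemmas}

In the first two subsections the base field may also be a finite extension of
$\breve K$, the completion of $\Kur$.

\subsection{Herbrand functions}

We recall some standard facts; see \cite[Ch.~IV]{Serre}, \cite[Sec.~1]{Win} and
\cite[Sec.~2]{CDL}. If $K'/K$ is finite, then $G_K^{[u]}=G_{K'}^{[eu-\kappa]}$
for large $u$, where $e=e(K'/K)$ and $\kappa$ is a constant. The APF properties
are unchanged when $L/K$ is replaced by $LK'/K'$. Also, $L/K$ is inertially APF
if and only if $L\breve K/\breve K$ is APF.

For $L/K$ totally ramified, put
\[
        \psi_L(u):=\int_0^u[L\cap K^{[w]}:K]\,dw .
\]
This is the supremum of $\psi_M(u)$ over the finite subextensions $M$. The
extension is APF if and only if $\psi_L$ takes finite values. It is
\emph{strictly} APF if moreover $[L\cap K^{[u]}:K]=O(\psi_L(u))$ as
$u\to\infty$.

Let $M/K$ be totally ramified of degree $e$, with uniformizer $\varpi$. Summing
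over the $K$-embeddings $\sigma$ of $M$, put
\[
        \Phi_M(s):=\sum_\sigma\min\{s,\,v(\sigma\varpi-\varpi)\}\qquad(s\geq0).
\]
Then $\Phi_M(s)\leq\min\{es,\,s+v(\D_{M/K})\}$, and for $s>0$ and
$\sigma\in G_K$,
\begin{gather}
        v(\sigma\varpi-\varpi)\geq s
        \iff \sigma\in G_K^{[\Phi_M(s)]}G_M, \label{eq:upper}\\
        \psi_M(\Phi_M(s))=es, \label{eq:herbrand}\\
        v(\D_{M/K})=\int_0^\infty
        \Bigl(1-\frac1{[M:M\cap K^{[w]}]}\Bigr)\,dw. \label{eq:different}
\end{gather}
The module $\Omega_{\OO_M/\OK}$ is generated by $d\varpi$ and has annihilator
$\D_{M/K}$. If $K\subsetneq M\subset M'$ are totally ramified and $\varpi'$ is
a uniformizer of $M'$, the exact sequence of differentials gives
\begin{equation}\label{eq:dpi}
        d\varpi=\alpha\,d\varpi'\quad\text{in }\Omega_{\OO_{M'}/\OK},
        \qquad v(\alpha)=v(\D_{M'/M}).
\end{equation}

For a series $h=\sum c_iT^i$ with integral coefficients and for $r>0$, let
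$\nu_r(h)=\min_i(v(c_i)+ir)$. This is a multiplicative valuation. If $h$ has
constant term $\varpi$, then
$\nu_r(h-\sigma\varpi)=\min\{\nu_r(h-\varpi),v(\varpi-\sigma\varpi)\}$. So the
minimal polynomial $P_M$ of $\varpi$ satisfies
\begin{equation}\label{eq:gauss}
        \nu_r(P_M(h))=\Phi_M\bigl(\nu_r(h-\varpi)\bigr).
\end{equation}

\subsection{Generators of small valuation}

The next lemma lets us compute with a generator which is not a uniformizer.

\begin{lemma}\label{lem:compare}
Let $M=K(y)$ be totally ramified of degree $e$, with $v(y)=a/e$ and $0<a<e$.
Write $y=P(\varpi)$ with $P\in\OK[X]$ of degree less than $e$, and put
\[
        \Psi_y(s):=\sum_\sigma\min\{s,v(\sigma y-y)\},\qquad
        \delta:=\sum_{\sigma\neq1}v(\sigma y-y)-v(\D_{M/K}).
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi_M\leq\Psi_y\leq\min\{a\Phi_M,\ \Phi_M+\delta\}$.
\item $v(P'(\varpi))\leq v(a)+1$.
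\item With $\eta=\psi_M(\delta+v(a)+1)/e$, one has $v(P'(\varpi))\leq\eta$ and
$v(\sigma y-y)\leq v(\sigma\varpi-\varpi)+\eta$ for all $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v(\sigma y-y)\geq v(\sigma\varpi-\varpi)$, a termwise comparison gives
$\Phi_M\leq\Psi_y\leq\Phi_M+\delta$. The nonzero terms of $P(\varpi)$ have
distinct valuations, so the first unit coefficient of $P$ is that of $X^a$.
Hence $P-y$ has exactly $a$ roots $z_1,\dots,z_a$ of positive valuation, and
\[
        v(\sigma y-y)=\sum_jv(\sigma\varpi-z_j).
\]
If $\tau\varpi$ is a conjugate closest to $z_j$, then
$v(\sigma\varpi-z_j)\leq v(\sigma\varpi-\tau\varpi)$ for every $\sigma$.
Therefore $\sum_\sigma\min\{s,v(\sigma\varpi-z_j)\}\leq\Phi_M(s)$, and summing
over $j$ gives $\Psi_y\leq a\Phi_M$.

The nonzero terms of $P'(\varpi)$ also have distinct valuations. The one coming
from $X^a$ has valuation $v(a)+(a-1)/e$, which proves (b).

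For (c), let $B(X)=(P(X)-y)/(X-\varpi)\in\OO_M[X]$. By (b),
\[
        \sum_\sigma v(B(\sigma\varpi))=\delta+v(P'(\varpi))\leq\delta+v(a)+1.
\]
Fix $\tau$ and put $s=v(B(\tau\varpi))$. Then
$v(B(\sigma\varpi))\geq\min\{s,v(\sigma\varpi-\tau\varpi)\}$, so the sum above
is at least $\Phi_M(s)$. Now \eqref{eq:herbrand} gives $s\leq\eta$. Taking
$\tau=1$ and $\tau\neq1$ gives the two assertions.
\end{proof}

\subsection{Composita}

Here $K$ is again finite over $\mathbb Q_p$.

\begin{lemma}\label{lem:compositum}
Let $L_1,\dots,L_r$ be Galois pro-$p$ extensions of $K$, with compositum $L$.
Let $N$ be a closed normal subgroup of $G_K$ which contains some $G_K^{[w]}$
and has open image in each $\Gal(L_i/K)$. Then $L^N/K$ has finite ramification
index.
\end{lemma}

\begin{proof}
The normal subgroups $B_i=\Gal(L/L_i)$ have open images in $\Gal(L^N/K)$. Let
$J$ be the intersection of these images. The iterated commutator
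$[B_1,\dots,B_r]$ lies in $\bigcap B_i=1$, so $J$ is nilpotent.

Write $J=\Gal(L^N/K')$ with $K'/K$ finite. Since $L^N\subset K^{[w]}$, local
class field theory shows that the inertia subgroup of $J^{\rm ab}$ is finite.
Thus $J$ is topologically generated by one lift of Frobenius and finitely many
elements of finite order in $J^{\rm ab}$. Every later quotient of the lower
central series is generated by finitely many commutators, each involving one of
the latter elements, and is therefore finite. Hence $[J,J]$ is finite, and so
is the inertia subgroup of $J$.
\end{proof}

\section{A local tilt forces the APF property}

In Theorem~\ref{thm:tilt} the implication (b)$\Rightarrow$(c) is clear. We
prove the other two, valuing tilts by $v(x)=v(x^\sharp)$.

\begin{proof}[Proof of Theorem~\ref{thm:tilt}, \textup{(c)$\Rightarrow$(a)}]
Let $L\subset E$, with $E$ perfectoid and
$E^\flat=\mathbb F((z^{1/p^\infty}))$. After a finite unramified base change
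inside $E$ we may assume $k=\mathbb F$. Then $L/K$ is totally ramified. Put
$A=W(\OO_{E^\flat})\otimes_{W(k)}\OK$. Fontaine's map
$\theta\colon A\to\OO_E$ is surjective, and its kernel is a principal ideal
$(\xi)$ \cite[Ch.~2]{FF}.

We deform $\theta$ by moving $z$. Let $\mathbf C$ be a completed algebraic
closure of $E$, and let $R$ be the $(p,T)$-adic completion of
$\OO_{\mathbf C}[T^{1/p^\infty}]$. Its elements are the series $\sum c_iT^i$,
with $0\leq i\in\mathbb Z[1/p]$, such that for each $N$ only finitely many $i$
satisfy $v(c_i)+i\leq N$. The valuations $\nu_r$ and formula \eqref{eq:gauss}
apply to $R$. The rule
\[
        z^{1/p^n}\longmapsto (z^{1/p^n})^\sharp+T^{1/p^n}
\]
defines a $k$-algebra map $k[z^{1/p^\infty}]\to R/p$. It sends $z^{p^n}$ to
$T^{p^n}$ for large $n$, so it extends by continuity to $\OO_{E^\flat}$. This
ring is perfect and $R$ is $p$-adically complete. The map therefore lifts
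uniquely to Witt vectors, and gives an $\OK$-algebra homomorphism
\[
        \Theta\colon A\longrightarrow R .
\]
Let $x\in A$ have image $\bar x(z)$ in $A/\pi=\OO_{E^\flat}$. By construction,
the constant term of $\Theta(x)$ is $\theta(x)$, and the reduction of
$\Theta(x)$ modulo $\mathfrak m_{\mathbf C}$ is $\bar x(T)$.

Put $\Lambda(r)=\nu_r(\Theta(\xi))$. Since $\Theta(\xi)$ has no constant term,
$\Lambda(r)\to\infty$ as $r\to\infty$.

Let $M\subset L$ have finite degree $e>1$ over $K$, with uniformizer $\varpi$.
Choose $x\in A$ with $\theta(x)=\varpi$, and put $h=\Theta(x)$. Since
$P_M(x)\in\xi A$, formula \eqref{eq:gauss} gives
\[
        \Phi_M\bigl(\nu_r(h-\varpi)\bigr)=\nu_r(P_M(h))\geq\Lambda(r).
\]
On the other hand $\bar x^\sharp\equiv\varpi\pmod\pi$, so $v(\bar x)=1/e$. The
leading exponent of $\bar x(z)$ is thus $i=1/(e\,v(z))$, and the coefficient of
$T^i$ in $h$ is a unit. Hence $\nu_r(h-\varpi)\leq r/(e\,v(z))$. By
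\eqref{eq:herbrand},
\[
        \psi_M(\Lambda(r))\leq e\,\nu_r(h-\varpi)\leq\frac r{v(z)} .
\]
This bound does not depend on $M$. So $\psi_L$ takes finite values, and $L/K$
is APF.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}, \textup{(a)$\Rightarrow$(b)}]
An infinite APF extension is deeply ramified, so $E=\widehat L$ is perfectoid;
see \cite{CG} and \cite[Prop.~6.6.6]{GR}. Replace $K$ by the maximal tame
subextension of $L$, which is finite over $K$. The fields $M_n=L\cap K^{[n]}$
are then totally ramified of $p$-power degree $e_n$, and $e_n\to\infty$. By
compactness there are uniformizers $\varpi_n$ of $M_n$ such that the
$-\varpi_n$ are compatible under norms.

Put $m=e_{n+1}/e_n$. The minimal polynomial of $\varpi_{n+1}$ over $M_n$ has
the form $\sum_{l=1}^m a_lX^l-\varpi_n$, with $a_m=1$. Since
$G_{M_n}=G_K^{[n]}G_L$, it follows from \eqref{eq:upper} that the differences
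of its roots have valuation at least $n/e_{n+1}$. Expanding it around
$\varpi_{n+1}$ gives
\[
        v\Bigl(\sum_{l\geq j}\binom lj a_l\varpi_{n+1}^{\,l-j}\Bigr)
        \geq\frac{(m-j)n}{e_{n+1}}\qquad(1\leq j\leq m).
\]
The nonzero terms have distinct valuations, so each obeys this bound. Given
$0<l<m$, let $j$ be the largest power of $p$ dividing $l$. Then $\binom lj$ is
a unit and $j\leq m/2$. We obtain $v(a_l\varpi_{n+1}^l)\geq n/(2e_n)$, and so
\[
        v(\varpi_{n+1}^m-\varpi_n)\geq r_n/e_n,
        \qquad r_n:=\min\{n/2,e_n\}.
\]

The map $\sharp$ identifies $\OO_{E^\flat}/\{v\geq1\}$ with $\OO_E/\pi$. Let
$x_n\in\OO_{E^\flat}$ correspond to $\varpi_n$. Then
$v(x_{n+1}^{e_{n+1}}-x_n^{e_n})\geq r_n$. So $z=\lim x_n^{e_n}$ exists,
$v(z)=1$, and $z_n:=(z^{1/e_n})^\sharp$ satisfies
$v(z_n-\varpi_n)\geq r_n/e_n$.

Fix $j$. For $n>j$ write $\varpi_j=Q(\varpi_n)$ with $Q\in\OK[X]$, and put
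$s=r_n/e_n$. The polynomial $P_{M_n}$ divides $P_{M_j}\circ Q$ in $\OK[X]$.
Applying \eqref{eq:gauss} to both yields
\[
        \Phi_{M_j}\bigl(\nu_s(Q(\varpi_n+T)-\varpi_j)\bigr)\geq\Phi_{M_n}(s).
\]
The right side tends to infinity with $n$, because
$\psi_L(\Phi_{M_n}(s))\geq r_n$ and $\psi_L$ is finite. Thus
$Q(z_n)\equiv\varpi_j\pmod\pi$ for large $n$. The $\varpi_j$ generate
$\OO_E/\pi$ over $k$, so $k[z^{1/p^\infty}]$ surjects onto $\OO_{E^\flat}/z$.
By completeness, $E^\flat=k((z^{1/p^\infty}))$.
\end{proof}

\section{Ramification along an inverse branch}\label{sec:branch}

Let $f$ and $(t_n)$ be as in Theorem~\ref{thm:branch}, and put $d=\deg f$. The
letter $C$ denotes constants which may depend on the branch but not on the
indices.

\subsection{Reduction to a stable tower}

On the residue disc of $x\in\PP(\breve K)$ we use the coordinate $X-x$, or
$1/X-1/x$ if $\bar x=\infty$. In the coordinates at $x$ and $f(x)$, the map $f$
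becomes a series $F\in X\OO_{\breve K}[[X]]$ with $F'\equiv0\pmod\pi$.
Therefore
\begin{equation}\label{eq:contract}
        v(F(y))\geq\min\{v(y)+1,\,2v(y)\}\qquad(v(y)>0).
\end{equation}
In particular $f$ contracts the $\breve K$-points of each residue disc by a
factor at least $|\pi|$. If $x_n\in\PP(\breve K)$ lifts $\bar t_n$, the limits
$\tau_n=\lim_jf^{\circ j}(x_{n+j})$ exist. They form the unique inverse branch
in $\PP(\breve K)$ with residues $\bar t_n$. If $(\bar t_n)$ is periodic, then
$(\tau_n)$ is periodic and is defined over a finite unramified extension of
$K$.

Let $y_n$ be the coordinate of $t_n$ at $\tau_n$, and let $F_n$ be the series
of $f$ at $\tau_{n+1}$, so that $F_n(y_{n+1})=y_n$. Let $m_n$ be the
ramification index of $g$ at $\bar t_{n+1}^{\,q}$. Then $\bar F_n=g_n^q$, where
$g_n\in\bar k[[X]]$ has order $m_n$ and $g_n'$ has order at most $2d$.

Since the tower is not unramified, $y_n\neq0$ for large $n$, and
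\eqref{eq:contract} shows that $v(y_n)\to0$. Once $v(y_n)<1$ we have
$v(y_n)=qm_nv(y_{n+1})$. By Weierstrass preparation,
$[\breve K(y_{n+1}):\breve K(y_n)]\leq qm_n$. The positive integers
$[\breve K(y_n):\breve K]\,v(y_n)$ are therefore eventually nonincreasing, and
so are eventually equal to a constant $a$. From then on the degree of each step
is exactly $qm_n$.

Write
\[
        F_n(y_{n+1}+T)=y_n+\sum_{i\geq1}b_{n,i}T^i .
\]
The coefficient $b_{n,qm_n}$ is a unit. Modulo $\pi$ we have $b_{n,i}\equiv0$
for $0<i<q$, and $b_{n,q}\equiv g_n'(y_{n+1})^q$. Moreover $F_n'$ is a unit
times a polynomial over $\OO_{\breve K}$ of degree at most $2d-2$ and Gauss
valuation $c$. Hence, for large $n$,
\begin{equation}\label{eq:coefficients}
        v(b_{n,1})=c+O(v(y_n)),\qquad v(b_{n,q})=O(v(y_n)).
\end{equation}

Until the end of the next subsection we replace $K$ by $\breve K(y_m)$ for a
large $m$, and renumber the branch from $m$. This multiplies $v$ and $c$ by the
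same integer. It affects neither the inertial APF property nor \eqref{eq:sen}.
Now \eqref{eq:coefficients} holds for all $n$, and
\[
        e_n:=[K_n:K]=\prod_{i<n}qm_i,\qquad v(y_n)=a/e_n .
\]
The conjugates of $y_n$ are all the roots of $H_n(X)=y_0$ in the open unit
disc, where $H_n=F_0\circ\dots\circ F_{n-1}$. Weierstrass preparation, together
with the computation giving \eqref{eq:gauss}, shows that
\begin{gather}
        \Psi_{y_n}=\Psi_0\circ\dots\circ\Psi_{n-1},\qquad
        \Psi_i(s):=\min_{l\geq1}\bigl(v(b_{i,l})+ls\bigr),
        \label{eq:copolygon}\\
        \sum_{\sigma\neq1}v(\sigma y_n-y_n)=v(H_n'(y_n))=cn+O(1).
        \label{eq:derivative}
\end{gather}
Let $\varpi_n$ be a uniformizer of $K_n$. We apply Lemma~\ref{lem:compare} to
$y_n=P_n(\varpi_n)$, always taking $n$ so large that $e_n>a$.

\subsection{The two cases}

We first show that ramification of $g$ along the branch produces too many
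small breaks.

\begin{proposition}\label{prop:notapf}
If $m_n\geq2$ for infinitely many $n$, then $K_\infty/K$ is not APF.
\end{proposition}

\begin{proof}
Put $\widetilde\Psi_i(x)=e_i\Psi_i(x/e_{i+1})$. The terms $l=qm_i$ and $l=q$ in
\eqref{eq:copolygon} give $\widetilde\Psi_i(x)\leq\min\{x,\,C+x/m_i\}$. When
$m_i\geq2$, this is at most $\max\{3x/4,4C\}$. Hence, for each $x$ and all
large $n$,
\[
        \Phi_{K_n}(x/e_n)\leq\Psi_{y_n}(x/e_n)
        =\widetilde\Psi_0\circ\dots\circ\widetilde\Psi_{n-1}(x)\leq4C .
\]
By \eqref{eq:herbrand}, $\psi_{K_\infty}(4C)\geq x$ for every $x$.
\end{proof}

\begin{proposition}\label{prop:apf}
If $m_n=1$ for all $n$, then $K_\infty/K$ is strictly APF, \eqref{eq:sen}
holds, and $v(P_n'(\varpi_n))\leq C/e_n$.
\end{proposition}

\begin{proof}
Here $e_n=q^n$. We have $\Psi_i(s)=qs$ for $s\leq1/q$, and
\[
        s+1\leq\Psi_i(s)\leq s+v(b_{i,1})\qquad(s\geq1),
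\]
with equality on the right when $s\geq v(b_{i,1})$. Evaluate
\eqref{eq:copolygon} at $q^{j-n}$, where $0\leq j\leq n$. The first $n-j$
functions to be applied carry this number to $1$. Each of the remaining $j$
adds between $1$ and $v(b_{i,1})$, and all but boundedly many add exactly
$v(b_{i,1})=c+O(q^{-i})$. Thus
\[
        \Psi_{y_n}(q^{j-n})=cj+O(1).
\]
By Lemma~\ref{lem:compare}(a) and \eqref{eq:herbrand}, we get
$\psi_{K_n}((cj-C)/a)\leq q^j$ for large $j$ and all $n\geq j$. So $K_\infty/K$
is APF. Taking $j=n$ also shows that $v(\D_{K_n/K})\to\infty$.

We next bound the quantity $\delta$ of Lemma~\ref{lem:compare}. Fix $m$ with
$e_m>a$ and $v(\D_{K_m/K})>v(a)+1$. By Lemma~\ref{lem:compare}(b) and
\eqref{eq:dpi}, the differential $dy_m$ is nonzero in $\Omega_{\OO_{K_n}/\OK}$
for all $n\geq m$. By the chain rule,
\[
        dy_m=\frac{H_n'(y_n)}{H_m'(y_m)}\,dy_n .
\]
Hence $v(\D_{K_n/K})>v(H_n'(y_n))-v(H_m'(y_m))$, and $\delta$ is bounded
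independently of $n$. Since $\psi_{K_n}\leq\psi_{K_\infty}<\infty$, parts (a)
and (c) of Lemma~\ref{lem:compare} now give $v(P_n'(\varpi_n))\leq C/e_n$ and
\begin{equation}\label{eq:sharp}
        \Phi_{K_n}(q^{j-n})=cj+O(1),\qquad
        v(\sigma y_n-y_n)\leq v(\sigma\varpi_n-\varpi_n)+C/e_n .
\end{equation}
In particular $\psi_{K_\infty}(u)$ lies between two constant multiples of
$q^{u/c}$ for large $u$. As
$[K_\infty\cap K^{[u]}:K]\leq\psi_{K_\infty}(u+1)$, the extension is strictly
APF.

It remains to prove \eqref{eq:sen}. Suppose that $\sigma\in G_K$ moves $y_n$,
and let $i<n$ be the last index with $\sigma y_i=y_i$. Put
$s_l=v(\sigma y_l-y_l)$. Since $\sigma y_{i+1}-y_{i+1}$ is a nonzero root of
$\sum_lb_{i,l}T^l$, we have $1/q\leq s_{i+1}\leq v(b_{i,1})$. For $l>i$ we have
$s_{l+1}\leq s_l$, and $s_l=qs_{l+1}$ whenever $s_{l+1}\leq1/q$. Therefore
\[
        q^{i-n}\leq v(\sigma y_n-y_n)\leq C .
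\]
The upper bound and \eqref{eq:upper} give $K_n\subset K^{[u]}$ for
$u=\Phi_{K_n}(C+1)$. This $u$ is at most $cn+O(1)$ by \eqref{eq:derivative}.

Conversely, let $j$ be large, $\sigma\in G_{K_j}$ and $n\geq j$. The lower
bound and \eqref{eq:sharp} give
\[
        v(\sigma\varpi_n-\varpi_n)\geq(q^j-C)/q^n\geq q^{j-1-n}.
\]
By \eqref{eq:upper} and \eqref{eq:sharp}, $\sigma\in G_K^{[cj-C']}G_{K_n}$ for
a constant $C'$. Hence $K_n\cap K^{[cj-C']}\subset K_j$ for all $n\geq j$.
\end{proof}

\subsection{Consequences over the original base}

We return to the original field $K$ and the original numbering.

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
The assertions on the inertial APF property follow from
Propositions~\ref{prop:notapf} and~\ref{prop:apf}. An inertially APF extension
is APF exactly when its residue field is finite. If the $\bar t_n$ lie in a
finite field, one value recurs infinitely often, and the sequence is periodic.
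Conversely, suppose that it is periodic, and let $K'/K$ be finite unramified
with all $\tau_n$ defined over $K'$. For large $n$ the extension
$K'K_{n+1}/K'K_n$ has degree at most $qm_n$ and ramification index $qm_n$. So
the residue field is finite. Strictness follows from
Proposition~\ref{prop:apf}.
\end{proof}

The following lemma is the link between branches and the generic tower.

\begin{lemma}\label{lem:noroot}
Suppose that $K_\infty/K$ is inertially APF and not unramified, and let
$u,\varepsilon>0$. For large $n$, no $x\in K^{[u]}(t_n)$ satisfies
$v(t_n-x^p)\geq\varepsilon$.
\end{lemma}

\begin{proof}
Assume $\varepsilon\leq1$, and suppose that $x$ exists. If $\bar t_n\neq\infty$,
choose $\lambda\in\OO_{\breve K}$ with $\lambda^p\equiv\tau_n\pmod\pi$. Then
$v(y_n-(x-\lambda)^p)\geq\varepsilon$. If $\bar t_n=\infty$, do the same with
$1/x$ and $1/\tau_n$. We may therefore pass to the setting of
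Proposition~\ref{prop:apf}, changing $u$, and assume that
$v(y_n-x^p)\geq\varepsilon$ with $x\in K_nK^{[u]}$.

Put $M=K_n(x)$, with uniformizer $\varpi$. For $w\geq u$ we have
$MK^{[w]}=K_nK^{[w]}$. So the integrands in \eqref{eq:different} for $M$ and
for $K_n$ agree there, and
\[
        v(\D_{M/K_n})\leq\psi_{K_\infty}(u)/e_n .
\]
By \eqref{eq:dpi} and Proposition~\ref{prop:apf}, $dy_n=\beta\,d\varpi$ with
$v(\beta)=O(1/e_n)$. On the other hand, $d(x^p)$ is divisible by $p$, and
$d(y_n-x^p)$ is divisible by $(y_n-x^p)/\varpi$. Thus $dy_n=\beta'\,d\varpi$
with $v(\beta')\geq\varepsilon-1/e_n$. Since
$\beta\equiv\beta'\pmod{\D_{M/K}}$ and $v(\D_{M/K})\to\infty$, this is
impossible for large $n$.
\end{proof}

\section{The generic tower at the Gauss point}\label{sec:generic}

Let $f$ be as in Theorem~\ref{thm:main}, and assume that it is not special. Its
degree $q$ is a power of $p$. To prove the theorem we may enlarge $K$ by a
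finite extension and conjugate $f$ by an affine map. A PCF polynomial of degree
$q$ has a monic conjugate with $f(0)=0$ and $f'\in q\OK[X]$; see \cite{Epstein}
or \cite[Prop.~2.1]{Sing}. We use this conjugate, so that
\[
        \bar f=X^q,\qquad c=v(q).
\]

Let $\mathcal L$ be the splitting field over $K(x)$ of all
$f^{\circ n}(X)-x$. For $B/K$ algebraic, put $\Gamma_B=\Gal(\mathcal LB/B(x))$,
viewed as a subgroup of $\Gamma_K$. The group $\Gamma=\Gamma_{\Kb}$ lies in an
iterated wreath product of $p$-groups, so it is pro-$p$. It is not procyclic.
Otherwise $f^{\circ2}$ would be a cyclic cover, with a single finite critical
point, and $f$ would be conjugate to $X^q$.

The monic polynomial $f^{\circ n}(X)-x$ splits over
$K(\mu_{q^n})((x^{-1/q^n}))$. Hence
\begin{equation}\label{eq:constants}
        \mathcal L\cap\Kb\subset K(\mu_{p^\infty}).
\end{equation}
The tower is unramified outside $\infty$ and the finite post-critical set
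$\mathcal P\subset\Kb$. By Kummer theory, the characters $\Gamma\to\mu_p$ are
the characters $\chi_h$ attached to a finite set $\mathcal H$ of polynomials
\[
        h=\prod_{\alpha\in\mathcal P}(x-\alpha)^{n_\alpha},
        \qquad0\leq n_\alpha<p .
\]
We enlarge $K$ so that it contains $\mathcal P$ and $\mu_{2p}$, and so that
$h^{1/p}\in\mathcal L$ for all $h\in\mathcal H$. Then $K(\mu_{p^\infty})/K$ is
a $\mathbb Z_p$-extension, $\Gamma_K$ is pro-$p$, and each $\chi_h$ is defined
on $\Gamma_K$.

Let $v_G$ be the Gauss valuation of $\Kb(x)$. We first show that it does not
split in the tower.

\begin{proposition}\label{prop:unique}
The valuation $v_G$ has a unique extension to $\mathcal L\Kb$.
\end{proposition}

\begin{proof}
Otherwise a decomposition group is a proper subgroup of the pro-$p$ group
$\Gamma$, and lies in the kernel of some $\chi_h$ with $h\neq1$. Then $h$ is a
$p$-th power in the completion of $\Kb(x)$. Choose $y\in\Kb(x)$ with
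$v_G(h/y^p-1)>p\,v(p)/(p-1)$.

We work with Berkovich curves over $\mathbb C_p$ \cite[Ch.~4]{Berkovich}. The
inequality persists on a neighbourhood $V$ of the Gauss point which avoids the
zeros and poles of $h$ and $y$. We may take
\[
        V=\PP\setminus(\Delta_1\cup\dots\cup\Delta_r),
\]
where the $\Delta_i$ are closed discs inside distinct open residue discs. By
the binomial series, the cover $Z\to\PP$ defined by $h^{1/p}$ is trivial over
$V$.

Since $\bar f=X^q$, some iterate $F$ of $f$ maps each of these $r$ residue
discs to itself. By Section~\ref{sec:branch}, the $i$-th disc contains a fixed
point $\tau_i$ of $F$. By \eqref{eq:contract}, the sets $F^{\circ n}(\Delta_i)$
shrink to $\tau_i$.

Let $W\to\PP$ be the finite Galois cover corresponding to the Frattini quotient
of $\Gamma$. Let $Y$ be the complement in $\PP$ of small closed discs around
the $\tau_i$. If these are small enough, the preimage of $Y$ in $W$ is the
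complement of finitely many small disjoint closed discs in a smooth connected
curve. It is therefore connected.

Now let $W'\to W$ be any finite Galois subcover of the tower. The stabilizer of
a connected component of $W'|_Y$ surjects onto $\Gal(W/\PP)$. By the Frattini
property it is all of $\Gal(W'/\PP)$, so $W'|_Y$ is connected. It follows that
every finite subcover of the tower is connected over $Y$. This applies to
\[
        Z\longrightarrow\PP\xrightarrow{\ F^{\circ n}\ }\PP,
\]
since the tower over a root of $F^{\circ n}(X)=x$ is a copy of the whole tower.
Thus $Z$ is connected over $(F^{\circ n})^{-1}(Y)$. For large $n$ this nonempty
set lies in $V$, where $Z$ is trivial. This is a contradiction.
\end{proof}

The next step rules out separable residue extensions.

\begin{proposition}\label{prop:fierce}
For $h\in\mathcal H\setminus\{1\}$, the residue field of $\Kb(x,h^{1/p})$ is
$\bar k(\bar x^{1/p})$.
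\end{proposition}

\begin{proof}
The value group of $v_G$ is divisible, and $(\Kb(x),v_G)$ is defectless by the
stability theorem \cite[Thm.~1.1]{Kuhlmann}. By
Proposition~\ref{prop:unique}, the residue extension has degree $p$. If it is
inseparable, it is $\bar k(\bar x^{1/p})$.

Suppose that it is separable. It is then the Artin--Schreier extension attached
to some $\alpha(\bar x)\in\bar k(\bar x)$. Choose $n\geq1$ such that $\alpha$
is defined over $\mathbb F_Q$, where $Q=q^n$. Put $F=f^{\circ n}$, and let $x'$
be a root of $F(X)=x$. The extension of $v_G$ to $\Kb(x')$ is the Gauss
valuation in $x'$, and
\[
        \alpha(\bar x)=\alpha(\bar x'^{\,Q})=\alpha(\bar x')^Q .
\]
So $\alpha(\bar x)$ and $\alpha(\bar x')$ define the same Artin--Schreier
extension of $\bar k(\bar x')$. Consequently $h(x)^{1/p}$ and $h(x')^{1/p}$
generate the same unramified extension of the completion of $\Kb(x')$. Both
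lie in $\mathcal L\Kb$, where the valuation has a unique extension. Hence they
generate the same extension of $\Kb(x')$ itself, that is,
\begin{equation}\label{eq:invariant}
        h\circ F=h^j\,y^p\qquad\text{for some }y\in\Kb(X),\ p\nmid j .
\end{equation}

Let $S$ be the set of roots of $h$, and put $s=|S|$. The local degrees of $F$
are powers of $p$. So \eqref{eq:invariant} says that $S$ consists exactly of
the noncritical points in $F^{-1}(S)$. Counting with multiplicity, we get
$p\mid s$ and $|F^{-1}(S)|\leq s+(sQ-s)/p$. Since $\deg F'=Q-1$, we also have
$|F^{-1}(S)|\geq sQ-(Q-1)$. These inequalities give $s(1-1/p)\leq1$, and
therefore $p=s=2$.

After an affine conjugation $S=\{\pm2\}$, and $F^2-4=(X^2-4)y^2$ with $y$ a
polynomial. Substitute $X=z+z^{-1}$ and put $G=(F+(z-z^{-1})y)/2$. This is a
unit of $\Kb[z,z^{-1}]$, and $F=G+G^{-1}$. So $G$ is a monomial, and symmetry
in $z$ and $z^{-1}$ forces $F(z+z^{-1})=\pm(z^Q+z^{-Q})$. As $Q$ is even, $F$
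is conjugate to a Chebyshev polynomial. This contradicts the assumption that
$f$ is not special.
\end{proof}

\section{Specialization and proof of the main theorem}

We keep the assumptions of Section~\ref{sec:generic}. For
$t\in\Kb\setminus\mathcal P$, specialization of the tower at $x=t$ gives a
homomorphism
\[
        \rho_t\colon G_{K(t)}\longrightarrow\Gamma_K,
\]
defined up to conjugacy, with kernel $G_{L_t}$. It induces the natural action
on the constant field $\mathcal L\cap\Kb$, and $\chi_h\circ\rho_t$ is the
Kummer character of $h(t)$.

Fix an inverse branch $(t_n)$ with $t_0\in K$ not periodic. Since
$\bar f=X^q$, the sequences $(\bar t_n)$ and $(\tau_n)$ are periodic. Thus
$t_0\neq\tau_0$, and the tower is not unramified. By
Theorem~\ref{thm:branch} it is APF and satisfies \eqref{eq:sen}. The $t_n$ are
distinct, so they avoid $\mathcal P$ for large $n$.

\begin{lemma}\label{lem:kummer}
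Let $w>0$. For large $n$, no $h(t_n)$ with $h\in\mathcal H\setminus\{1\}$ is a
$p$-th power in $K^{[w]}(t_n)$.
\end{lemma}

\begin{proof}
The $\tau_n$ take finitely many values and $v(y_n)\to0$. Hence
$v(t_n-\alpha)\to\min\{0,v(\alpha)\}$ for each $\alpha\in\Kb$. By
factorization,
\begin{equation}\label{eq:togauss}
        v(R(t_n))\longrightarrow v_G(R)\qquad\text{for all }R\in\Kb(x)^\times .
\end{equation}
Fix $h\neq1$. By Proposition~\ref{prop:fierce}, there is
$y=\sum_{i<p}R_i(x)h^{i/p}$ such that $x-y^p$ has positive valuation. The
valuation extends uniquely, so the nonleading coefficients of the
characteristic polynomial of $x-y^p$ over $\Kb(x)$ have positive Gauss
valuation. Increase $w$ so that the $R_i$ are defined over $K^{[w]}$.

If $h(t_n)$ has a $p$-th root in $K^{[w]}(t_n)$ and $n$ is large, then $y$
specializes to an element $x_n$ of that field. The difference $t_n-x_n^p$ is a
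root of the specialized characteristic polynomial. By \eqref{eq:togauss}, its
valuation is at least some $\varepsilon>0$ independent of $n$.
Lemma~\ref{lem:noroot} excludes this for large $n$.
\end{proof}

The constant field requires separate attention.

\begin{lemma}\label{lem:cyclotomic}
For every $u>0$, the field $K^{[u]}K_\infty$ does not contain $\mu_{p^\infty}$.
\end{lemma}

\begin{proof}
Put $U=K^{[u]}$, and suppose that $\mu_{p^\infty}\subset UK_\infty$. The
ramification of cyclotomic fields \cite[Ch.~IV, \S4]{Serre} and the equality
$c=v(q)$ give
\[
        \mu_{q^n}\subset K^{[cn+C]},\qquad[U(\mu_{q^n}):U]\geq q^n/C .
\]
For $w\geq u$, the modular law for Galois groups gives
$UK_\infty\cap K^{[w]}=U\cdot(K_\infty\cap K^{[w]})$. So \eqref{eq:sen} yields
an integer $j$ with $\mu_{q^n}\subset UK_{n+j}$ for all large $n$. Since
$[UK_{n+j}:U]\leq q^{n+j}$, the degrees $[UK_{n+j}:U(\mu_{q^n})]$ are bounded.
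Thus $UK_\infty$ is finite over $U(\mu_{p^\infty})$, and
$K_\infty\subset K^{[w]}(\mu_{p^\infty})$ for some $w$.

The last field is Galois over $K$. For large $n$ we have $[K_{n+i}:K_n]=q^i$
for all $i$, so $L_{t_n}$ is the Galois closure of $K_\infty/K_n$. Hence
$L_{t_n}\subset K^{[w]}(\mu_{p^\infty})$, and the image of $G_{K^{[w]}(t_n)}$
under $\rho_{t_n}$ is procyclic. By Lemma~\ref{lem:kummer}, the characters
$\chi_h$ remain distinct on this image. Then $|\mathcal H|\leq p$, and $\Gamma$
is procyclic, which is a contradiction.
\end{proof}

We can now show that each ramification group has large image far along the
branch.

\begin{proposition}\label{prop:surjective}
Let $u>0$. For large $n$, the group
$\rho_{t_n}\bigl(G_{K(t_n)}\cap G_K^{[u]}\bigr)$ is open in $\Gamma_K$ and
contains $\Gamma$.
\end{proposition}

\begin{proof}
Put $U=K^{[u]}$ and $B=UK_\infty\cap U(\mu_{p^\infty})$. By
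Lemma~\ref{lem:cyclotomic}, $B$ is a finite layer of the $\mathbb Z_p$-extension
$U(\mu_{p^\infty})/U$. Let $B'$ be the next layer, and choose $w$ with
$B'\subset K^{[w]}$. Take $n$ so large that $B\subset U(t_n)$ and that
Lemma~\ref{lem:kummer} applies. Then $\rho_{t_n}$ maps
$G_{U(t_n)}=G_{K(t_n)}\cap G_K^{[u]}$ into $\Gamma_B$. We claim that it is onto.

If not, a nontrivial character $\chi\colon\Gamma_B\to\mu_p$ is trivial on the
image. Write $\chi=\chi_h\chi_0$, with $h\in\mathcal H$ and $\chi_0$ trivial on
$\Gamma$. By \eqref{eq:constants}, $\chi_0$ comes from a character of
$\Gal(B'/B)$. Restricting to $G_{K^{[w]}(t_n)}$ shows that $h(t_n)$ is a $p$-th
power in $K^{[w]}(t_n)$. So $h=1$ by Lemma~\ref{lem:kummer}. Then $\chi_0$ is
nontrivial and vanishes on $G_{U(t_n)}$. This gives $B'\subset U(t_n)$,
contrary to the definition of $B$.

The group $\Gamma_B$ contains $\Gamma$. It is open in $\Gamma_K$ by
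\eqref{eq:constants}, because $B\cap K(\mu_{p^\infty})$ lies in $K^{[w]}$ and
is therefore finite over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f$ is special, then $L_b$ is contained in a field
$K'(\mu_{p^\infty},\beta^{1/p^\infty})$ with $K'/K$ finite and $\beta\in K'$.
In this case (i) follows from Sen's theorem \cite{Sen}. So assume that $f$ is
not special, and normalize as in Section~\ref{sec:generic}.

Enlarge $K$ to contain, if $b$ is periodic, all the immediate preimages of its
cycle. Let $S_0=\{b\}$ if $b$ is not periodic. Otherwise let $S_0$ be the set
of those preimages which lie outside the cycle. The points of $S_0$ are not
periodic, and $L_b$ is the compositum of $K$ and the fields $L_t$ with
$t\in S_0$.

Fix $u>0$. Every inverse branch starting in $S_0$ contains a point at which the
conclusion of Proposition~\ref{prop:surjective} holds. By K\"onig's lemma,
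there is a finite set $S$ of such points which meets every one of these
branches. Then $L_b$ is the compositum of the $L_t$ with $t\in S$. Put
\[
        K'=K(S),\qquad N=G_{K'}\cap G_K^{[u]} .
\]
Each $L_tK'/K'$ is Galois and pro-$p$. The group $N$ has open image in its
Galois group, since $N$ has finite index in $G_{K(t)}\cap G_K^{[u]}$. By
Lemma~\ref{lem:compositum}, $L_b^N$ has finite ramification index over $K'$.
This field contains $L_b\cap K^{[u]}$, and (i) follows.

For (ii), take $u=1$. For $t\in S$, the image of inertia under $\rho_t$ is open
in $\Gamma_K$ and contains $\Gamma$. In particular $L_t$ has finite residue
field, so $L_t/K$ is APF by (i). Both conclusions of (ii) pass from $t$ to its
iterated preimages $t'$. Indeed $L_{t'}\subset L_t$, and the stabilizer of a
vertex in $\Gamma$ acts on the subtree above it through all of $\Gamma$. Only
finitely many iterated preimages of $b$ are not iterated preimages of a point
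of $S$.
\end{proof}

\section{Examples and the conjecture of Hamblen and Jones}\label{sec:examples}

\subsection{An APF extension with the Grigorchuk group}

\begin{example}
Let $K=\mathbb Q_2(\mu_8)$ and $f=X^2+i$. By Pink \cite{Pink},
$\Gamma_K=\Gamma$ is the closure of the Grigorchuk group. For $b\in K$ and all
but finitely many iterated preimages $t$ of $b$, Theorem~\ref{thm:main} shows
that $L_t/K(t)$ is a totally ramified APF extension with group $\Gamma$.

The group $\Gamma$ is just infinite \cite{Grigorchuk}. It contains an infinite
torsion group, so it is not a $2$-adic Lie group. Thus $L_t/K(t)$ is deeply
ramified and has no infinite $2$-adic Lie subextension. The existence of such
extensions was a problem of Coates and Greenberg, first solved by Fesenko
\cite{Fesenko}.

The extension is not strictly APF. Its $n$-th level has degree at least
$2^{\kappa2^n}$ for some $\kappa>0$ and all large $n$, because $\Gamma$ has
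positive Hausdorff dimension \cite{Pink}. By \eqref{eq:sen}, that level lies in
$K^{[cn+C]}$. In a strictly APF extension, the inequality $\psi'=O(\psi)$
allows only exponential growth.
\end{example}

\subsection{The branch conjecture}

Conjecture~1.5 of \cite{HJ} predicts an infinite APF branch above every
non-exceptional point, for every PCF rational map of degree divisible by $p$.
For polynomials of $p$-power degree we obtain more.

\begin{corollary}
Let $f\in K[X]$ be PCF of $p$-power degree, or let $f\in K(X)$ have good
reduction $X^q$. Then every non-periodic inverse branch generates an infinite,
strictly APF extension of $K$.
\end{corollary}

\begin{proof}
By the normalization in Section~\ref{sec:generic}, the first case reduces to
the second. There $g=X$ and $(\bar t_n)$ is periodic. An unramified branch must
be the periodic branch $(\tau_n)$. Every other branch is covered by
Theorem~\ref{thm:branch}.
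\end{proof}

In \cite{HJ}, APF extensions are also required to be totally wildly ramified.
Here this holds over $K_m$ for large $m$. For general PCF maps the conjecture
is false, even without that requirement.

\begin{example}
For $f=X^{2p}$ and $t_0=p$, every branch is infinitely tamely ramified, so none
is APF.

The conjecture also fails for rational maps of degree $p$. Let $E/\mathbb Z_p$
be the canonical lift of an ordinary elliptic curve over $\mathbb F_p$, and let
$V\in\operatorname{End}(E)$ lift the Verschiebung. It induces a PCF map of
degree $p$ on $E/\{\pm1\}=\PP$, without exceptional points. Since $V$ is finite
\'etale over $\mathbb Z_p$, the preimage field of any $b\in\PP(\mathbb Q_p)$ is
contained in an unramified extension of a field of degree at most two over
$\mathbb Q_p$. It has no infinite APF subextension.
\end{example}

\subsection{A totally wildly ramified branch which is not APF}

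The non-APF tower of \cite{BP} has infinite residue field. The obstruction can
also be purely wild.

\begin{example}
Let $K=\mathbb Q_p$, $f=X^{p^2+p}+X^{p^2}$ and $t_0=p$, and choose a branch
with $v(t_n)>0$. Then $K_n/K$ is totally ramified of degree $p^{2n}$, and
$\widehat{K_\infty}$ is perfectoid by \cite{BP}. Here $g=X^{p+1}+X^p$ is
ramified at $0$, so the tower is not APF. The tilt has residue field
$\mathbb F_p$ and value group $\mathbb Z[1/p]$. By Corollary~\ref{cor:tilts},
it is nevertheless not isomorphic to $\mathbb F_p((z^{1/p^\infty}))$.
\end{example}

The hypotheses of Theorem~\ref{thm:main} enter through the finiteness of the
Frattini quotient of the pro-$p$ group $\Gamma$. We do not know whether its
first assertion holds for every map with good reduction $X^q$.

\end{document}
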